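\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\newcommand{\myparagraph}[1]{\medskip{\noindent\bfseries\itshape{#1}.~}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Deterministic Parallel Connectivity:\\An Inverse-Ackermann Lower Bound for Contraction Algorithms\\and Linear Work in Polynomial Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The connected components of a graph can be found in linear time sequentially, and in linear work and logarithmic span with randomization. The best deterministic parallel algorithm, due to Cole and Vishkin [\textit{Inf.\ Comput.}, (1991)], pays an extra inverse-Ackermann factor. Whether this factor can be removed is a long-standing question, and the factor is inherited by deterministic batch-dynamic graph algorithms.

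We show that hooking and contracting cannot remove it. We consider pointer-based algorithms that contract $O(n)$ edges and keep pointers only between vertices that are close in the contracted graph. They are given concurrent writes, free global scheduling, unlimited computation on local data, and arbitrary tests with short answers on vertex identifiers. Every deterministic algorithm of this kind with polylogarithmic span needs $\Omega(n\,\alpha(n))$ work on constant-degree graphs, and none with span $n^{o(1)}$ has linear work. On our hard family of inputs the bound is tight, while randomized algorithms in the same model need only $O(n)$ work. We also show that polynomial span suffices: for every $\varepsilon>0$, an ordinary PRAM can compute a spanning forest deterministically in $O((m+n)/\varepsilon)$ work and $O(n^{\varepsilon}\polylog n)$ span.
\end{abstract}

\section{Introduction}

The study of parallel graph connectivity goes back to Hirschberg, Chandra, and Sarwate~\cite{hcs} and to Shiloach and Vishkin~\cite{sv}. Given a graph with $n$ vertices and $m$ edges, the task is to label each vertex with a representative of its component, and often to produce a spanning forest too. The standard method is to \emph{hook and contract}. Vertices are grouped into supervertices, each supervertex looks for an edge that leaves it, and these edges are contracted.

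With randomization, linear work and $O(\log n)$ span were achieved by Gazit~\cite{gazit}. Later work gave algorithms that use weaker machines, handle weights, are simpler, or are faster on well-connected graphs~\cite{hz,pr,sdb,fls}. Without randomization, the best work bound is still the $O((m+n)\alpha(m,n))$ of Cole and Vishkin~\cite{cv91}. This is linear once $m\ge n\log^* n$, but not for sparse graphs.

For several neighboring problems the gap has been closed. Anderson and Blelloch~\cite{ab} derandomized batch-dynamic trees with no loss in work, and maximal independent set and $(\Delta+1)$-coloring now have deterministic algorithms with linear work and polylogarithmic span~\cite{gj,hm}. Anderson and Blelloch point to spanning forests as a basic case where this has not been achieved, and their batch-dynamic connectivity algorithm loses a factor of $\alpha$ for that reason.

Inverse-Ackermann lower bounds are known for union-find, on pointer machines~\cite{tarjan79,lapoutre}, in the cell-probe model~\cite{fs}, and for classes of concurrent algorithms~\cite{jt}. They do not apply to connectivity. There the algorithm sees the whole graph and chooses its own unions and finds, and a sequential algorithm can avoid them altogether. A lower bound has to exploit parallelism and determinism together, since giving up either one allows linear work. We know of no earlier bound of this kind.

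\myparagraph{Our results}
We define a class of \emph{$\kappa$-contraction algorithms} in Section~\ref{sec:model}. Such an algorithm contracts at most $\kappa n$ edges, and each of its pointers spans at most $\kappa$ edges of the contracted graph. This relaxes the separation condition under which Tarjan proved his union-find bound~\cite{tarjan79}. A parameter $q$, the \emph{alphabet size}, limits what one instruction can learn about vertex identifiers to $\log q$ bits.

\begin{theorem}\label{thm:lower}
For every integer $\kappa\ge1$ there are constants $d$ and $c>0$ such that the following holds for all sufficiently large multiples $n$ of $2d$. A deterministic $\kappa$-contraction algorithm with alphabet size $q$ that labels the components of $n$-vertex $d$-regular graphs in $T$ rounds has worst-case work at least
\[
c\,n\,\alpha\!\left(\frac{\log n}{\log (qT)}\right).
\]
This holds even if the algorithm only has to handle graphs whose components have at most $\log\log n$ vertices.
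\end{theorem}

\begin{corollary}\label{cor:lower}
Such an algorithm needs $\Omega(n\,\alpha(n))$ work if $q$ and $T$ are polylogarithmic, and more generally if $qT\le n^{1/\log^* n}$. It needs superlinear work whenever $qT=n^{o(1)}$.
\end{corollary}

\noindent In particular, the $O(k\log(1+n/k))$ work bound for batches of $k$ updates to a forest~\cite{ab} cannot be extended by such an algorithm to batches of arbitrary edge insertions, since inserting a whole sparse graph would then take linear work. The bound is exact on the hard family, and it depends on determinism.

\begin{theorem}\label{thm:tight}
Fix $d$, and consider $d$-regular graphs whose components have at most $\log\log n$ vertices. Their components can be labeled by $3$-contraction algorithms with polylogarithmic $q$ and $T$, deterministically in $O(n\,\alpha(n))$ work, and with randomization in $O(n)$ expected work.
\end{theorem}

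\noindent Our last result holds for all graphs on an ordinary PRAM. It gives linear work as soon as the span is polynomial, which is where Corollary~\ref{cor:lower} stops.

\begin{theorem}\label{thm:upper}
For every integer $2\le D\le n$, the components and a spanning forest of a graph can be computed deterministically on an Arbitrary CRCW PRAM in $O((m+n)\log n/\log D)$ work and $O(D\polylog n)$ span.
\end{theorem}

\noindent To our knowledge, no deterministic linear-work algorithm for sparse graphs was known with span $n^{1-\Omega(1)}$. Theorem~\ref{thm:lower} concerns a restricted model, and we do not settle whether an unrestricted PRAM can achieve linear work in polylogarithmic span.

\myparagraph{Overview}
An algorithm with few rounds must treat many small components in exactly the same way. Our adversary groups such components and secretly rewires edges between them. Whenever the algorithm inspects an edge that it has neglected for a while, the edge is rewired to lead away from all recent activity. To discover that this edge closes a cycle, the algorithm must then make use of work done at every one of $h$ nested time scales. Each instruction can serve only a constant number of scales, so a cycle costs $\Omega(h)$ on average. Components of Ackermannian size support $h$ scales, and a correct algorithm must discover $\Omega(n)$ cycles.

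The proof borrows three ideas. Indistinguishability under graph coverings is due to Angluin~\cite{angluin}. Neutralizing identifiers by an extremal argument is familiar from distributed computing~\cite{ns}, and we use a counting form of a theorem of Erd\H{o}s~\cite{erdos}. Charging each access to one node of a tree over time is the information-transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{pd}.

\section{Preliminaries}

\subsection{Model of computation}\label{sec:model}

\myparagraph{Parallelism}
Work counts instructions, and span counts parallel steps. Theorem~\ref{thm:upper} uses the Arbitrary CRCW PRAM with $O(\log n)$-bit words, in which an unspecified writer wins each write conflict. The other two theorems use the following machine.

\myparagraph{Memory}
The input is a $d$-regular graph. Its vertices have distinct \emph{identifiers} in $\{1,\dots,n^2\}$, which can be thought of as the addresses of their records. There is a cell $M[v,w,j]$ for each pair of vertices $v,w$ and each integer $j\ge0$. The cells $R[v,j]=M[v,v,j]$ are the \emph{registers} of $v$. A cell holds either a pointer to a vertex or a \emph{value}, which is a string of any length. Initially $R[v,0]$ points to $v$, and $R[v,i]$ points to the $i$th neighbor of $v$ for $1\le i\le d$. All other cells hold the value $0$. At the end, a designated register of every vertex must point to a common representative of its component.

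\myparagraph{Instructions}
An instruction is issued at a vertex $u$ and has one of five forms.
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item \emph{Compute:} $R[u,j]\gets f(R[u,a],R[u,b])$, for any function $f$ on values.
\item \emph{Test:} $R[u,j]\gets\varphi(\id(R[u,a]),\id(R[u,b]))$, for any function $\varphi$ with at most $q$ possible values.
\item \emph{Read:} $R[u,j]\gets M[R[u,a],R[u,b],k]$.
\item \emph{Write:} $M[R[u,a],R[u,b],k]\gets R[u,j]$.
\item \emph{Contract:} permanently mark the $i$th edge of $u$ as contracted.
\end{enumerate}
An algorithm for size $n$ consists of a repertoire of at most $q$ instructions, where $q\ge2$, and a \emph{scheduler}. The scheduler has a list of the vertices, without identifiers. Before each round it sees all values in all registers, computes for free, and issues any set of instructions from the repertoire at each vertex. Instructions see the memory as it was at the start of the round, and an arbitrary write to each cell succeeds. The work is the number of instructions issued.

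\begin{definition}\label{def:contraction}
An algorithm is a \emph{$\kappa$-contraction algorithm} if every execution satisfies the following.
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item At most $\kappa n$ edges are contracted.
\item If $M[v,w,j]$ points to $x$ at the end of a round, then some path from $v$ to $x$ has at most $\kappa$ uncontracted edges.
\end{enumerate}
\end{definition}

\myparagraph{Scope}
The model allows hooking, with or without cycles, as well as pointer jumping, edge relabeling, and any linked data structure inside a supervertex. Cells indexed by pairs allow duplicate edges to be detected. Tests include comparisons, deterministic coin tossing~\cite{cv86}, and hashing to a range of size $q$. Values allow word packing and table lookup with any word size. The scheduler does compaction and load balancing at no cost.

Two things are excluded. An algorithm cannot turn a whole identifier into a value at unit cost. It also cannot link or compare vertices that are far apart in the contracted graph, as it would by repeatedly squaring the graph without contracting it.

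\subsection{Ackermann's function}

Let $A_1(x)=2^x$, and let $A_{i+1}(x)$ be the result of applying $A_i$ to $x$ a total of $x$ times. Thus $A_{i+1}(x)\ge A_i(A_i(x))$ for $x\ge2$. Let $\alpha(x)=\min\{i\ge1: A_i(i)\ge x\}$. This agrees with the usual definitions up to an additive constant, and $\alpha(\log^* n)=\alpha(n)-O(1)$. Logarithms are to base two.

\section{The Adversary}\label{sec:adversary}

Fix $\kappa$, let $d$ be the least power of two with $d\ge4\kappa+8$, and fix an algorithm as in Theorem~\ref{thm:lower}. We append two \emph{checking rounds}. In the first, each vertex reads the output pointers of its neighbors. In the second, it tests them for equality with its own. This adds $2dn$ work and $2d$ instructions to the repertoire, and it preserves Definition~\ref{def:contraction}.

From now on, $W$, $T$ and $q$ are the worst-case work, the number of rounds, and the alphabet size of the extended algorithm. Writing $\lceil x\rceil_2$ for the least power of two that is at least $x$, set
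\begin{gather*}
\lambda=2\kappa,\qquad \Lambda=\lceil 4W/n\rceil_2,\qquad h=33\lambda^2\Lambda,\qquad C=\lceil 8dh^2\rceil_2,\\
S=A_{2h+1}(C),\qquad P=\lceil (dS+1)^{\lambda}\rceil_2,\qquad N=PS.
\end{gather*}
Note that $8d\le\Lambda\le S\le P$. We will derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
\log n\ \ge\ 8^{N}\log(qT).
\end{equation}
All choices left open below are made by fixed rules.

\subsection{The data structure}

\myparagraph{Bundles}
The adversary partitions the input vertices into \emph{bundles}, with no edges between bundles. The vertices of a bundle are named by a set $V=V_0\times\{0,1\}^p$, where $V_0$ is the vertex set of $K_{d,d}$. A bundle has a tentative bipartite graph on $V$ whose edges are properly colored with $d$ colors. The $i$th edge of a vertex is its edge of color $i$. A bundle also has a set $I\subseteq\{1,\dots,n^2\}^V$ of \emph{admissible} assignments of identifiers.

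Each edge has a time \emph{stamp} and is either \emph{frozen} or not. The unfrozen edges are partitioned into \emph{classes}, and edges in a class have the same color and stamp. An edge is \emph{pinned} if it is frozen or alone in its class. Initially there are $n/(2d)$ identical bundles, each a copy of $K_{d,d}$. Every edge is unfrozen, is alone in its class, and has stamp $-1$. Every assignment is admissible.

The graph is changed by two operations.
\begin{enumerate}[leftmargin=*]
\item \emph{Doubling} replaces two bundles in identical states by their disjoint union, named by $V\times\{0,1\}$. The two copies of each class become one class. An assignment $\iota$ is admissible if, for every $\sigma:V\to\{0,1\}$, the assignment $x\mapsto\iota(x,\sigma(x))$ was admissible before. All other data is copied.
\item \emph{Switching} takes edges $xy$ and $x'y'$ of one class, with $x,x'$ on the same side, and replaces them by $xy'$ and $x'y$ in the same class.
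\end{enumerate}
The only other changes to classes are to move an edge into a class of its own, and to freeze such an edge.

If the vertex set is $V$ at some moment, then later it has the form $V\times\{0,1\}^{p'}$. We say that $(x,\tau)$ lies \emph{above} $x$, and extend this to edges and walks. The sets $V\times\{\tau\}$ are the \emph{sheets} of the earlier moment.

\myparagraph{Words}
List the unfrozen edges crossed by a walk, with their directions, and repeatedly cancel adjacent entries that cross the same edge in opposite directions. The result is the \emph{word} of the walk. It is an element of the free group on the unfrozen edges. Each cancellation corresponds to deleting a subwalk $e\,\delta\,e^{-1}$, where $\delta$ is a closed walk of frozen edges. To \emph{shorten} a walk is to carry out all these deletions.

\begin{lemma}\label{lem:lift}
Let $\gamma$ be a walk whose edges are pinned at some moment. In any later state, call a walk a \emph{lift} of $\gamma$ if it starts above the start of $\gamma$ and uses the same sequence of colors.
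\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=0pt]
\item Every lift lies above $\gamma$. Exactly one lift ends at each vertex above the end of $\gamma$.
\item If all edges of $\gamma$ are frozen, then every lift stays in one sheet and is frozen.
\item If $\gamma$ is closed and has the empty word, then the same holds for every lift.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $xy$ be pinned. Every operation preserves the following statement: the edges above $xy$ match the vertices above $x$ perfectly with those above $y$, and each class lies inside this matching or is disjoint from it. This gives (a). Frozen edges are copied and never switched, which gives (b).

For (c), use (b) if $\gamma$ has no unfrozen edge. Otherwise $\gamma$ has a subwalk $e\,\delta\,e^{-1}$ with $\delta$ closed and frozen. The lift of $\delta$ is closed by (b), so the lift of $\gamma$ returns over the same copy of $e$. Delete this subwalk and use induction.
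\end{proof}

\myparagraph{Routes and keys}
Since the graph changes, the adversary represents a pointer in $M[v,w,j]$ by a \emph{route} from $v$. To \emph{store} a walk as a route, it shortens the walk, records its colors, marks the positions of its unfrozen edges as \emph{loose}, and stamps it with the current time. Only walks with pinned edges will be stored. By Lemma~\ref{lem:lift}, a position that is not loose crosses a frozen edge in all later states, and shortening does not change the ends of any lift. The initial pointers are routes of length zero or one with stamp $-1$.

The second index of a cell is treated similarly. Each vertex $v$ has a set of routes called \emph{keys}, and the cells $M[v,w,\cdot]$ are attached to the key that leads to $w$. Initially $v$ has only the empty key, which carries its registers. The \emph{range} of a key is the set of vertices above the vertex at which it ended when it was last followed or created. By Lemma~\ref{lem:lift}(a), a key always leads into its range. The ranges of the keys at a vertex will be disjoint.

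\subsection{Epochs}

A bundle executes its instructions one at a time. It has a \emph{clock}, which starts at $0$ and advances by $1/|V|$ after each instruction. Doubling does not change the clock, which therefore counts executed instructions per vertex.

The interval $[0,\Lambda)$ is the \emph{epoch} of level $0$. Each epoch $E$ of level less than $h$ is \emph{internal}. It is divided into half-open intervals of equal length, its \emph{children}, which are the epochs of the next level. Just before an instruction is executed, the epochs that start at the current time are \emph{opened}, outermost first. When an internal epoch $E$ is opened, we set
\[
s_E=|V|,\qquad \ell_E=\frac{|E|}{C s_E^2},
\]
give its children length $\ell_E$, and double the bundle until $|V|\ge1/\ell_E$. All of these numbers are powers of two, so the clock never jumps over the end of an epoch. The \emph{$E$-sheets} are the sheets of the moment at which $E$ was opened. Each has $s_E$ vertices.

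\subsection{Executing instructions}

\myparagraph{Touching an edge}
To \emph{touch} the edge $e$ of a given color at a vertex $x$, the adversary takes two steps.
\begin{enumerate}[leftmargin=*]
\item Suppose that $e$ is unfrozen and its stamp precedes some current internal epoch. Let $E$ be the outermost such epoch. A vertex is \emph{blocked} if, for some current internal epoch $E'\subseteq E$, it shares an $E'$-sheet with $x$ or with an endpoint of an edge stamped in the current child of $E'$. If some edge in the class of $e$ has an unblocked endpoint $z$ on the side opposite to $x$, switch if necessary so that $e=xz$. The touch is then \emph{steered}. Otherwise it is a \emph{failure of $E$}.
\item Stamp $e$ with the current time. If $e$ is unfrozen, put it in a class of its own.
\end{enumerate}
To \emph{follow} a route is to walk along it, touching the edge at each loose position before crossing it. All edges of a followed walk stay pinned until the instruction ends.

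To \emph{close} a closed walk, the adversary looks at its word. If the word is empty, nothing happens. Otherwise all edges of the walk are frozen, and we call this a \emph{discovery}. In both cases the walk ends up with the empty word, so Lemma~\ref{lem:lift}(c) applies to it.

\myparagraph{The instructions}
Operands are taken from the start of the round. Results are buffered until its end, when the last write to each cell wins. An instruction at $u$ is executed as follows.
\begin{enumerate}[leftmargin=*]
\item \emph{Compute.} Evaluate the function.
\item \emph{Test.} Follow the two routes, ending at $x$ and $y$. If $x=y$, close the walk that they form. Return the most frequent value of $\varphi(\iota(x),\iota(y))$ over $\iota\in I$, and discard from $I$ the assignments that give other values.
\item \emph{Read or write.} Follow the two address routes, obtaining walks $\beta$ and $\beta'$ that end at $v$ and $w$. If some key at $v$ has $w$ in its range, follow it, obtaining a walk $\rho$. If $\rho$ ends at $w$, close $\beta^{-1}\beta'\rho^{-1}$ and use the cells of this key. In all other cases store $\beta^{-1}\beta'$ as a new key at $v$, with fresh cells holding $0$, and use those. If the item being moved is a value, copy it. If it is a route, follow it to obtain a walk $\pi$, and store $\beta\pi$ for a read or $\beta^{-1}\pi$ for a write.
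\item \emph{Contract.} Touch the edge, mark it, and freeze it.
\end{enumerate}
An instruction follows at most four routes, and a closed walk is made of at most three. A new key is created only when no range at $v$ contains $w$, so ranges stay disjoint. An edge becomes frozen only in an instruction that touches it.

\myparagraph{A round}
The \emph{record} of a bundle lists the instructions issued to it, each with its round and the name that its vertex had at the time. Only bundles with the same record are doubled, and their union inherits one copy of it. Thus the record determines the whole evolution of a bundle.

When the scheduler issues a round, the adversary extends the records. It \emph{retires} as \emph{expensive} each bundle whose vertices have now received at least $\Lambda|V|$ instructions in total. The other \emph{live} bundles are grouped by record, and each group executes its instructions in lockstep. When a doubling is due, the members of the group are paired, and one is retired if their number is odd. The pending instructions of both halves remain pending in the union. Whenever a group has fewer than $P$ members, all of them are retired.

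When a bundle is retired, its graph is fixed, and it receives admissible identifiers that differ from each other and from all identifiers fixed earlier. Lemma~\ref{lem:ids} shows that these exist. From the start of the current round onward, the bundle is simulated directly on this graph. This is possible because no instruction involves two different components. At the end of the round, the scheduler is shown the values in all registers.

\myparagraph{Correctness}
The answers given by the adversary remain true of all its later graphs.

\begin{lemma}\label{lem:simulate}
Take any state of a live bundle, possibly followed by extra doublings and switches, and any admissible identifiers. Run the instructions of the completed rounds on this graph. For a suitable resolution of write conflicts, the registers after each round hold the values that were shown to the scheduler, and each pointer leads to the end of its route.
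\end{lemma}

\begin{proof}
An instruction that the adversary executed at $u$ was issued at every vertex that now lies above $u$. Call these instructions its copies. The keys at a vertex lead to distinct vertices, because their ranges are disjoint. So distinct cells of the adversary correspond to distinct cells of the machine. We show by induction on rounds that corresponding cells agree, and that no other cell has been accessed.

By Lemma~\ref{lem:lift}(a), the pointers used by a copy lead to the ends of lifts of the walks that the adversary followed. For a read or write, the lift of the chosen key ends where the lift of $\beta'$ ends. This holds by construction for a new key, and by Lemma~\ref{lem:lift}(c) for an old one. Each copy therefore accesses the right cell and moves the right item. The copies of a write reach each copy of its target cell exactly once, so we can let the copy of the adversary's last write win. Compute and contract instructions are immediate.

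Consider a test with ends $x$ and $y$, executed when the vertex set was $V$. Choose one present vertex above each vertex of $V$. By induction on the doublings, the identifiers of the chosen vertices form an assignment that was admissible just after the test. If $x\ne y$, the two ends of any copy can both be chosen. If $x=y$, those ends coincide by Lemma~\ref{lem:lift}(c), and this vertex can be chosen. In both cases the copy returns the reported value.
\end{proof}

\section{Analysis}

We first bound the sizes of bundles and routes. We then show that few edges are frozen by discoveries, and finally that a correct algorithm needs many.

\subsection{Bundle-size and route-length bounds}

\begin{lemma}\label{lem:size}
Every bundle has at most $S$ vertices.
\end{lemma}

\begin{proof}
The clock of a live bundle stays below $\Lambda$. We claim that if an epoch $E$ of level $h-i$ is opened when $|V|\le s$, where $s\ge C$, then $|V|\le A_{2i+1}(s)$ throughout $E$. For $i=0$ there is no doubling.

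For $i\ge1$ we have $1/|E|\le s_E$, so opening $E$ leaves $|V|\le s^4$. The epoch has $Cs_E^2\le s^4$ children, and each turns a size bound $x\ge C$ into $A_{2i-1}(x)$. Since $s^4\le2^s$, the size stays at most
\[
A_{2i}(s^4)\le A_{2i}(A_{2i}(s))\le A_{2i+1}(s).
\]
Apply the claim with $i=h$ and $s=C\ge2d$.
\end{proof}

\begin{lemma}\label{lem:ids}
At any moment, and also after extra doublings up to size $N$, the live bundles have admissible identifiers that differ from each other and from those of the retired bundles.
\end{lemma}

\begin{proof}
Let $\mu$ be the fraction of assignments that are admissible for a bundle. A test adds at most $\log q$ to $\log(1/\mu)$, and the record has at most $\Lambda S\le N$ entries. More precisely, each executed test advances the clock by at least $1/S$, so at most $N$ tests have been executed.

For an indicator function $g$ of independent uniform variables, the Cauchy--Schwarz inequality gives $\mathbb{E}[g(a_0,b)g(a_1,b)]\ge(\mathbb{E}[g(a,b)])^2$. Applying this once for each vertex shows that a doubling multiplies $\log(1/\mu)$ by at most $2^{|V|}$. The sizes before the doublings sum to less than $N$. Hence $\log(1/\mu)\le N2^N\log q$, and $\mu>N/n$ by~\eqref{eq:assume}.

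Treat the bundles one at a time. A uniformly random assignment repeats an identifier or uses an earlier one with probability at most $N\cdot n/n^2<\mu$. So some admissible assignment does neither.
\end{proof}

\noindent By~\eqref{eq:assume} we have $N\le\log\log n$. Lemmas~\ref{lem:simulate} and~\ref{lem:ids} therefore show that the completed rounds are always part of a real execution on a legal input. We can now apply the second condition of Definition~\ref{def:contraction}.

\begin{lemma}\label{lem:short}
Every stored route has at most $\lambda$ loose positions.
\end{lemma}

\begin{proof}
We use induction on time. A new route is the shortened concatenation of two walks, each given by a route that was in a cell at the start of the round. It suffices to show that the current word $\omega$ of such a route has length at most $\kappa$. By induction its length is at most $\lambda$. Suppose that it exceeds $\kappa$, and let $v$ be the start of the route.

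The group has at least $P$ identical bundles. Double them into one bundle with $P$ sheets. There are at most $(dS+1)^\lambda\le P$ reduced words of length at most $\lambda$, so we can name a distinct sheet by each. For an unfrozen edge $e$, multiplying on the right by $e$ is a partial injection on the named sheets. Extend it to a permutation of all sheets. The copies of $e$ lie in one class, so switches can rewire them according to this permutation. Do this for every unfrozen edge.

Now start at the copy of $v$ in the sheet named by the empty word. The route ends in the sheet $\omega$. Contracted edges are frozen, so a path with at most $\kappa$ uncontracted edges ends in a sheet whose name has length at most $\kappa$. By Lemmas~\ref{lem:simulate} and~\ref{lem:ids}, we have a legal input on which a pointer violates Definition~\ref{def:contraction} at the start of the current round. This is a contradiction.
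\end{proof}

\subsection{Analysis of one bundle}

Fix a bundle that is still live at the end, and let $G^*$ be its final graph, on vertex set $V^*$. An instruction, touch, or discovery that occurs when the vertex set is $V$ has \emph{weight} $1/|V|$. Its number of copies in $G^*$ is $|V^*|$ times its weight. The instructions have total weight less than $\Lambda$, and each makes at most $4\lambda$ touches.

\myparagraph{Summary}
Within one child of an epoch $E$, the steered edges form a forest on the $E$-sheets. A discovery therefore requires a failure, or an edge or route last handled in an earlier child of $E$. Failures are rare. An access has the second form for at most one level, so at some level these accesses are rare as well.

\myparagraph{The proofs}
We begin with the failures.

\begin{lemma}\label{lem:fail}
The failures have total weight at most $\lambda\Lambda/h$.
\end{lemma}

\begin{proof}
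Consider a touch from $x$ and a current internal epoch $E'$. Counting copies in the present graph, at most $\ell_{E'}|V|$ instructions have been started in the current child of $E'$. So $x$ and the endpoints of the edges stamped in this child number at most $8\lambda\ell_{E'}|V|$. They block at most $8\lambda s_{E'}\ell_{E'}|V|$ vertices. If $E''$ is an internal child of $E'$, then
\[
s_{E''}\ell_{E''}=\frac{\ell_{E'}}{Cs_{E''}}\le\frac{s_{E'}\ell_{E'}}{2}.
\]
Summing over $E'\subseteq E$, at most $16\lambda s_E\ell_E|V|$ vertices are blocked. A class is a matching, so at a failure of $E$ the class of the touched edge has at most this many edges.

Call the size of a class divided by $|V|$ its density. Density never increases, and a failure lowers it by the weight of the failure. Each class therefore causes failures of $E$ of total weight at most $16\lambda s_E\ell_E$. A class whose stamp precedes $E$ descends from a class that existed when $E$ was opened, and there were at most $ds_E/2$ of those. So the failures of $E$ have weight at most $8\lambda d s_E^2\ell_E=8\lambda d|E|/C$. The internal epochs have total length at most $h\Lambda$, and $C\ge8dh^2$.
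\end{proof}

\noindent Suppose that an instruction touches an edge whose stamp lies in the current epoch of level $j<h$, but before the current child of that epoch. We then \emph{charge} level $j$ the weight of the instruction. If it follows a route with such a stamp, we charge level $j$ that weight times $\lambda+1$. Let $\chi_j$ be the total charge to level $j$. A stamp qualifies for at most one level, so
\begin{equation}\label{eq:charges}
\sum_{j<h}\chi_j\le\bigl(4\lambda+4(\lambda+1)\bigr)\Lambda\le10\lambda\Lambda .
\end{equation}

\begin{lemma}\label{lem:transfer}
For every $j<h$, the discoveries have total weight at most $\chi_j+\lambda\Lambda/h$.
\end{lemma}

\begin{proof}
Fix an epoch $E$ of level $j$ and a child $J$ of $E$. Define a multigraph $H$, with loops allowed, whose vertices are the $E$-sheets of $G^*$. It has two kinds of edges.
\begin{enumerate}[leftmargin=*]
\item Its \emph{real} edges are the edges of $G^*$ that lie above an edge touched in $J$, other than those above an edge frozen before $E$. The omitted edges stay inside sheets.
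\item Suppose that a route stamped in $E$ before $J$ is followed in $J$. In each lift of the walk to $G^*$, removing the loose positions leaves at most $\lambda+1$ segments. For each segment we add an \emph{artificial} edge between the sheets of its ends.
\end{enumerate}
The cycle rank of a multigraph is the number of edges outside a spanning forest. We bound the cycle rank of $H$ from both sides.

\emph{Upper bound.} Classify each real edge by the first touch in $J$ of an edge below it. The stamp found by this touch precedes $J$. If the stamp lies in $E$, the touch was charged to level $j$. Otherwise the stamp precedes $E$. The edge was then unfrozen, so the touch was steered or was a failure.

The edges in the steered case form a forest. To see this, let $xz$ be such an edge at the time of its touch. The $E$-sheet of $z$ contains neither $x$ nor any vertex above an endpoint of an edge touched earlier in $J$. The vertices of $G^*$ above $z$ lie in distinct $E$-sheets. So if we add these edges of $H$ in order of time, each has an end that was isolated until then, and none is a loop.

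The artificial edges are paid for by the charges for routes. Hence the cycle rank of $H$ is at most $|V^*|$ times the sum of the charges to level $j$ in $J$ and the weights of the failures in $J$.

\emph{Lower bound.} At a given moment, call an edge of $G^*$ \emph{open} if it lies above an unfrozen edge. Artificial edges are never open. A \emph{trace} of a walk in $G^*$ is a walk in $H$, between the sheets of its ends, that crosses the same open edges in the same order and directions. A trace remains a trace as more edges are frozen.

Every lift of a walk followed in $J$ has a trace. If the route was stored before $E$, then its positions that are not loose stay inside sheets, and each loose position crosses a real edge or an omitted one. If it was stored in $E$ before $J$, we use the artificial edges for its segments. If it was stored in $J$, it was formed from two walks followed earlier in $J$. These have traces by induction. We concatenate the traces and delete the closed subwalks that correspond to the shortening.

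Now consider a discovery in $J$. By Lemma~\ref{lem:lift}(b), its lifts are disjoint copies of the closed walk. Freeze them one at a time. Each has a closed trace whose sequence of open edges does not cancel completely. Let $H_0$ be the spanning subgraph of $H$ formed by the edges that are not open. If the open edges of the trace formed a forest on the components of $H_0$, then the sequence would describe a closed walk in a forest, and it would cancel completely. So freezing the copy increases the cycle rank of $H_0$. It follows that the cycle rank of $H$ is at least $|V^*|$ times the weight of the discoveries in $J$.

Compare the two bounds, sum over all $E$ of level $j$ and all their children $J$, and apply Lemma~\ref{lem:fail}.
\end{proof}

\begin{corollary}\label{cor:frozen}
At most $|V^*|$ edges of $G^*$ were frozen by discoveries.
\end{corollary}

\begin{proof}
By~\eqref{eq:charges}, some level has $\chi_j\le10\lambda\Lambda/h$. So the discoveries have weight at most $11\lambda\Lambda/h$. Each freezes at most $3\lambda$ edges, and $h=33\lambda^2\Lambda$.
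\end{proof}

\noindent On the other hand, correctness forces most edges to be frozen.

\begin{lemma}\label{lem:forest}
The unfrozen edges of $G^*$ form a forest.
\end{lemma}

\begin{proof}
Let $\omega_u$ be the final word of the output route of $u$. For an edge $uv$, let $\omega_{uv}$ be the word of the one-step walk from $u$ to $v$. In the checking rounds, $u$ reads the output of $v$. By Lemma~\ref{lem:lift}(c), shortening does not affect words, so the resulting route has word $\omega_{uv}\omega_v$.

The algorithm is correct, so this route ends at the same vertex as the output route of $u$. The two walks below them, which the adversary followed during the test, therefore also had a common end, and the adversary closed the walk that they form. Lemma~\ref{lem:lift}(c) gives $\omega_{uv}=\omega_u\omega_v^{-1}$. Multiplying around a cycle shows that every cycle has the empty word. A cycle uses each of its edges once, so it contains no unfrozen edge.
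\end{proof}

\subsection{Analysis of the whole computation}

\begin{lemma}\label{lem:live}
At least $n/2$ vertices are in live bundles at the end.
\end{lemma}

\begin{proof}
The expensive bundles contain at most $W/\Lambda\le n/4$ vertices. Every other bundle has a record with fewer than $\Lambda S\le N$ entries. There are at most $SqT$ choices for an entry, and so at most $(2SqT)^N$ such records.

For each record and each size, at most $P$ bundles are retired because their group is odd or too small. Indeed, afterwards no live bundle has that record and size, and none can acquire them in a later round, since new entries carry later round numbers. The possible sizes are powers of two and sum to at most $2S$. These retirements therefore remove at most $2N(2SqT)^N$ vertices, which is at most $n/4$ by~\eqref{eq:assume}.
\end{proof}

\myparagraph{Putting it all together}
It remains to count the contracted edges.

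\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume~\eqref{eq:assume}. A bundle that is live at the end has $d|V^*|/2$ edges. At most $|V^*|$ are unfrozen by Lemma~\ref{lem:forest}, and at most $|V^*|$ were frozen by discoveries by Corollary~\ref{cor:frozen}. The rest were contracted. By Lemma~\ref{lem:live}, the algorithm contracts at least
\[
\left(\frac d2-2\right)\frac n2\ \ge\ (\kappa+1)n
\]
edges in a real execution, contrary to Definition~\ref{def:contraction}.

Therefore $\log n/\log(qT)<8^N$. Since $d,\lambda\le S$, we have $8^N\le A_2(S)\le A_{2h+2}(C)$. Since $C\le16dh^2\le2^h$, this is at most $A_{2h+3}(2h+3)$. Thus
\[
\alpha\!\left(\frac{\log n}{\log(qT)}\right)\le 2h+3=O(\kappa^2\,W/n).
\]
The original algorithm does at least $n$ work, since it fills $n$ output registers. So the checking rounds change $W$ and $\log(qT)$ only by factors that depend on $\kappa$, and the theorem follows.
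\end{proof}

\section{Linear Work in Polynomial Span}

We now prove Theorem~\ref{thm:upper}. The adversary relies on placing whole components among vertices that are handled at the same time. The algorithm detects this and recurses on those vertices, and with polynomial span the recursion has constant depth. We use Awerbuch's ball-growing rule~\cite{awerbuch}, applied to a search from many sources. Shun, Dhulipala, and Blelloch~\cite{sdb} use searches with random start times for a similar purpose.

We may assume that the input is simple. Let $\vol(X)=\sum_{v\in X}(1+\deg v)$, and set
\[
Y=n+2m,\qquad K=\lceil\log^3 Y\rceil,\qquad B=2KD,\qquad L=\lceil\log n/\log D\rceil .
\]
A stable counting sort of $O(Y)$ keys from a range of size $D$ takes $O(Y)$ work and $O(D+\log Y)$ span: count sequentially in blocks of $D$ items and take prefix sums. So radix sort builds adjacency arrays within the claimed bounds.

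\subsection{Graphs with few vertices}

The following is a standard form of Bor\r{u}vka's algorithm.

\begin{lemma}\label{lem:dense}
Given adjacency arrays, the components and a spanning forest of a multigraph with $n'\le Y$ vertices and at most $Y$ edges can be found in $O(Y+n'\log^2Y)$ work and $\polylog Y$ span.
\end{lemma}

\begin{proof}
Each vertex keeps a component label and a cursor into its array. In each phase it advances the cursor to the first edge whose other end has a different label. By examining blocks of doubling length, it does this in polylogarithmic span, and in work proportional to one plus the number of edges skipped. Skipped edges are never needed again.

At most $n'$ edges are found. We compute a spanning forest of them on the current components and update the labels, in $O(n'\log Y)$ work and $O(\log Y)$ span~\cite{sv,tv}. The number of components with an outgoing edge at least halves in each phase.
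\end{proof}

\subsection{Reducing the number of vertices}

\myparagraph{Phase One}
We call the following procedure on the set of all vertices. A call on a set $U$ ignores edges that leave $U$, and starts with all of $U$ unclaimed.

If $|U|\le B$, find a spanning tree of each component of the graph induced by $U$, by one parallel breadth-first search after another. Call these trees \emph{local}.

Otherwise, split $U$ into at most $B$ batches of at most $b=\lceil|U|/B\rceil$ vertices, and handle the batches in order. The unclaimed vertices of a batch, if there are any, are the sources of a breadth-first search. It claims unclaimed vertices of $U$ one layer at a time, with conflicts resolved by concurrent writes. Let $X$ be the set that it has claimed. After each layer, including the layer of sources, apply the first of these rules that fits.
\begin{enumerate}[leftmargin=*]
\item If $|X|\ge Kb$, stop and keep the search trees. Call them \emph{anchors}.
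\item If at most $\vol(X)/K$ edges join $X$ to unclaimed vertices of $U$, stop, discard the search trees, and set $X$ aside.
\item Otherwise, claim another layer.
\end{enumerate}
When all batches are done, recurse in parallel on the sets that were set aside.

\myparagraph{Phase Two}
Every vertex now lies in exactly one local tree or anchor. Each local tree that is adjacent to an anchor attaches itself to one anchor by a single edge. Contract the resulting trees, delete loops and isolated vertices, rebuild the adjacency arrays, and apply Lemma~\ref{lem:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We contract a forest and then find a spanning forest of the contracted graph, so the output is correct.

A set that is set aside has size less than $Kb\le2K|U|/B=|U|/D$. So at most $L$ levels of the recursion use batches. A call does $O(\vol(U))$ work, since it scans the edges of each vertex a constant number of times when that vertex is claimed. The sets at one level are disjoint, so Phase One takes $O(YL)$ work.

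Under the third rule, the next layer has volume greater than $\vol(X)/K$. A search therefore has $O(K\log Y)$ layers. A call with $|U|\le B$ has at most $B$ layers in total. Each layer takes $O(\log Y)$ span using prefix sums, so Phase One has span $O(LBK\log^2Y)=O(D\polylog n)$.

It remains to count the vertices passed to Lemma~\ref{lem:dense}. The first rule creates at most $b\le|X|/K$ anchors, so there are at most $n/K$ anchors in all. Consider a local tree that is not adjacent to an anchor but has an outgoing edge. This edge leads to a local tree from a different call. Its ends were therefore separated in some call, into two sets that were both set aside. When the earlier set stopped growing, the edge was counted by the second rule. At most $Y/K$ edges are counted in this way at each level.

Hence $n'\le n/K+2LY/K=O(Y/\log^2Y)$, and Phase Two takes $O(YL)$ work and $O(D\polylog n)$ span.
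\end{proof}

\section{Conclusion}

We showed that no deterministic contraction algorithm with polylogarithmic span and alphabet size can improve on the work bound of Cole and Vishkin for sparse graphs, although randomized contraction algorithms do better on the same hard inputs. We also gave a deterministic PRAM algorithm with linear work and span $n^\varepsilon$ for any fixed $\varepsilon>0$.

The main remaining question concerns unrestricted PRAMs. A work-efficient algorithm with low span would have to leave our model, for example by computing with whole identifiers or by shortcutting long paths that it does not contract. We expect the lower bound to survive the second relaxation. Our proof does not, because a single discovery could then freeze many edges. There is also a gap between the overheads $\alpha(r)$ in Theorem~\ref{thm:lower} and $r$ in Theorem~\ref{thm:upper} when the span is $n^{1/r}$ and $r$ grows very slowly.

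\appendix

\section{Appendix: Matching algorithms in the model}

We prove Theorem~\ref{thm:tight}. Components have at most $\log\log n$ vertices, so there is time for one vertex to work through a whole supervertex sequentially.

\subsection{A deterministic algorithm}

The supervertices are the components of the contracted edges. Each has a union-find tree, a linked list of its vertices, and a linked list of its edge ends that are not yet known to be internal. Its vertices are numbered consecutively. The numbers are stored as offsets on the links of the tree, so a find also returns the number of the vertex at which it starts. Phase $i=1,2,\dots$ has three steps.

\begin{enumerate}[leftmargin=*]
\item Each unfinished root scans its edge list and performs a find from the far end of each edge. If the find ends at that same root, it compresses the path and deletes the entry. Otherwise it stops without compressing, and the root that it found is its \emph{successor}. Finds and compressions take place in alternating blocks of rounds. A root whose list becomes empty labels its vertices and is finished.

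\item Each remaining root tests for the lowest bit in which its identifier differs from that of its successor. The position and its own bit form a proper coloring with $O(\log n)$ colors~\cite{cv86}. For each color in turn, the unmatched roots of that color propose to their unmatched successors by a concurrent write, and the winners are matched to them. Afterwards, every unmatched root has a matched successor, and joins it. The edges used for matching and joining form a forest, and they are contracted.

\item Roots that join the same supervertex reach it through distinct edge ends. They can therefore announce themselves in distinct registers of its root, indexed by the vertex number and adjacency position of that end. The scheduler sees these announcements. It has one root of each matched pair link all members of the group below the largest member and concatenate their lists, at constant cost per member.
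\end{enumerate}

Fewer than $n$ edges are contracted, and every pointer spans at most two uncontracted edges. The repertoire and the number of rounds are polylogarithmic.

Phase $i$ starts with at most $n/2^{i-1}$ unfinished roots and with trees of depth less than $i$. Apart from the compressing finds and the $O(n)$ work of labeling, the total work is therefore $\sum_i O(in/2^{i})=O(n)$. There are at most $dn$ compressing finds. Simultaneous ones act on different trees, so they can be ordered into a sequential execution of union by size with path compression. By Tarjan's theorem~\cite{tarjan75}, $O(n)$ such operations on $n$ elements cost $O(n\,\alpha(n))$.

\subsection{A randomized algorithm}

The scheduler assigns each vertex independently to one of $\lceil\log n\rceil$ time slots, uniformly at random. In its slot, a vertex $u$ that is still unlabeled runs a depth-first search of its component. It contracts the tree edges and keeps its marks in the cells $M[v,u,\cdot]$, so simultaneous searches do not interfere. It then labels the component with the vertex of least identifier.

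A component with $s$ vertices is searched more than once only if two of its vertices share a slot. This has probability at most $s^2/\log n$, and then costs $O(s^2)$. One search per component costs $O(n)$ in total, and the additional searches cost $O(n(\log\log n)^3/\log n)$ in expectation.

If the number of contractions is about to exceed $2n$, the scheduler abandons the searches and runs the deterministic algorithm from scratch. So at most $3n$ edges are ever contracted. By Markov's inequality this happens with probability $O((\log\log n)^3/\log n)$, and the expected work is $O(n)$. \qed

\end{document}
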